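\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\h}{h}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Signed areas and positively oriented ideal triangulations]{Signed areas and positively oriented ideal triangulations of cone-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Casella, Luo and Tillmann that positively oriented shapes on an ideal triangulation, with vertex links of any genus, are determined to first order by the log-curvatures at the edges and the log holonomies of a set of longitudes. The proof adds up the signed areas of polygons associated to the vertex links. Neumann's formula for the rank of the gluing equations follows as a corollary, and the same argument shows that the resulting local coordinates are global.
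\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a triangulated, oriented 3--dimensional pseudo-manifold, and let $g$ be the sum of the genera of its vertex links. Giving each tetrahedron the shape of a positively oriented hyperbolic ideal tetrahedron determines a log-curvature at each edge and a log holonomy along each normal curve in the links. Write $G$ for the map recording the log-curvatures, and $H_\LL$ for the map recording the log holonomies of $g$ longitudes. The cone-manifold structures with prescribed cone angles that are built from such tetrahedra form a level set of $G$. Extending work of Choi~\cite{ch} on torus links, Casella, Luo and Tillmann~\cite[Theorem~9]{CLT} showed that the derivative of $(G,H_\LL)$ is everywhere injective. We give a direct proof of this result (Theorem~\ref{thm:main}). We deduce that each non-empty level set of $G$ is a complex manifold of dimension $g$, on which $H_\LL$ gives local coordinates (Corollary~\ref{cor:rank}) and in fact global ones (Theorem~\ref{thm:global}).

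The argument runs as follows. Join the midpoints of the sides in every triangle of the links. This cuts the links into small triangles and one polygon around each end of each edge of $P$. A vector in the kernel of $\diff G$ assigns a complex number to each of the cuts, and so turns each cell into a closed polygon in $\C$. If the vector also lies in the kernel of $\diff H_\LL$, then the signed areas of all these polygons sum to zero. The polygons at the two ends of an edge have the same sides in opposite orders, so their areas cancel. Each triangle has positive area unless the vector vanishes on its tetrahedron. Hence the vector is zero.

The earlier proofs known to us attach a vector to each edge and each peripheral curve, compute the pairings of these vectors, and use a rank computation to show that they span the solutions of a linear system. In \cite{CLT} this is done with the leading--trailing deformations and the intersection formula of Futer and Gu\'eritaud~\cite{FuGu}, and the proof ends with the Hessian of the volume function. Choi's proof, and its concise adaptation to $PGL_3(\C)$ in \cite{BFGKR}, rest on the symplectic relations and rank formula of Neumann and Zagier~\cite{NZ,ne} or their analogues~\cite{BFG}. Here a solution of the linear system is itself read as a cocycle, so there is no spanning set to construct, no intersection formula to prove and no rank to compute. The only result we quote is the formula for the cup product on a closed surface.

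The positivity used in the last step goes back to Choi, and appears in the form used here in \cite{BFGKR}. The identity in Lemma~\ref{lem:area} is a dual form of the Neumann--Zagier relations (compare \cite[Theorem~4.1]{ne} and \cite[\S7]{BFG}). Our contribution is its proof by cancelling areas, and the observation that in this form it suffices on its own. Other topological proofs of these relations use branched double covers~\cite{DV} or curves on a Heegaard surface~\cite{MP}. Reading Riemann's bilinear relation as a formula for area is classical, and Lam~\cite{La} evaluates cup products cell by cell in the related setting of circle patterns.

The final section checks the identity on the figure-eight knot complement, where one also sees that a single flat tetrahedron can destroy injectivity.

\section{Preliminaries}

\subsection{Conventions for polygons and surfaces}

Complex numbers $a_1,\dots,a_n$ with sum zero are the successive sides of a closed, possibly self-intersecting polygon. Its \emph{signed area} is
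$$
A(a_1,\dots,a_n)=\frac12\sum_{j<k}\im(\overline{a_j}\,a_k).
$$
Since the sides sum to zero, the terms involving the first side sum to zero, as do those involving the last. So $A$ is invariant under cyclic permutations. Moreover,
\begin{equation}\label{eq:polygon}
A(a_1,a_2,a_3)=\tfrac12\im(\overline{a_1}\,a_2)
\qquad\text{and}\qquad
A(a_n,\dots,a_1)=-A(a_1,\dots,a_n).
\end{equation}

Let $S$ be a closed oriented surface, not necessarily connected, and let $\lambda_1,\dots,\lambda_g,\mu_1,\dots,\mu_g$ be a \emph{symplectic basis} of $H_1(S;\R)$. That is, the algebraic intersection numbers are $\iota(\lambda_j,\mu_k)=\delta_{jk}$ and $\iota(\lambda_j,\lambda_k)=\iota(\mu_j,\mu_k)=0$. For all $\varphi,\psi\in H^1(S;\C)$,
\begin{equation}\label{eq:cup}
(\varphi\smile\psi)[S]=\sum_{j=1}^g\big(\varphi(\lambda_j)\psi(\mu_j)-\varphi(\mu_j)\psi(\lambda_j)\big).
\end{equation}
See \cite[Example~3.7]{Ha} for the standard basis. The right-hand side is the same for all symplectic bases.

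\subsection{Pseudo-manifolds and vertex links}\label{sec:links}

Our notation follows \cite{CLT}. The pseudo-manifold $P$ is obtained from a finite set $T$ of oriented tetrahedra by dividing their faces into pairs and identifying each pair by an orientation-reversing affine map. Its sets of edges and vertices are $E$ and $V$. Truncating the tetrahedra gives a compact oriented 3--manifold with boundary
$$
S=\bigsqcup_{v\in V}\Lk(v).
$$
The closed oriented surface $S$ is triangulated with four triangles from each tetrahedron, and $g$ is the sum of the genera of its components. Neither triangulation need be simplicial.

The edges of tetrahedra that are identified to a given $e\in E$ are arranged in a cycle by the face pairings. A direction of travel around this cycle directs each of them by the right-hand rule, and the face pairings respect these directions. So $e$ is not folded onto itself, and its two ends are distinct vertices of $S$. A neighbourhood of the truncated edge is a cylinder $D^2\times[0,1]$ made of dihedral wedges, which meets $S$ in its two end discs.

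\subsection{Quadrilateral index}

A \emph{quadrilateral type} is a pair of opposite edges of a tetrahedron, and $\Box$ is the set of all such pairs. For $q\in\Box$ and $e\in E$, the index $i(q,e)$ counts the members of $q$ that are identified to $e$. Each corner of a triangle of $S$ lies on an edge of a tetrahedron, and we label it with the type containing that edge. The three types of a tetrahedron are cyclically ordered, $q\to q'\to q''\to q$, by the following rule.
\begin{itemize}
\item[(a)] The corners of each triangle of $S$ are labelled $q,q',q''$ in anticlockwise order.
\end{itemize}
The four triangles of a tetrahedron give the same order, since the Klein four group permutes them transitively while preserving the orientation and each type.

The two end discs of the cylinder around $e$ meet the same wedges, and their orientations project to opposite orientations of $D^2$. This gives a second rule.
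\begin{itemize}
\item[(b)] If the corners around one end of $e$ are labelled $q_1,\dots,q_n$ in anticlockwise order, then those around the other end are labelled $q_n,\dots,q_1$. Each $q\in\Box$ occurs $i(q,e)$ times in this list.
\end{itemize}

\subsection{The log-curvature map}

Write $\HH$ for the upper half plane, and $\log$ for the branch on $\HH$ with imaginary part in $(0,\pi)$. The space of \emph{positively oriented shapes} is
$$
Z=\Big\{z\in\HH^\Box \;\Big|\; z(q')=\frac1{1-z(q)}\ \text{ for all } q\in\Box\Big\}.
$$
We choose a type $q_\sigma$ in each $\sigma\in T$. The coordinates $z(q_\sigma)$ then identify $Z$ with $\HH^T$. The three shapes of a tetrahedron have product $-1$ and arguments in $(0,\pi)$, so
\begin{equation}\label{eq:sum}
\log z(q)+\log z(q')+\log z(q'')=\pi i.
\end{equation}
The \emph{log-curvature map} is
$$
G\colon Z\to\C^E,\qquad G(z)(e)=\sum_{q\in\Box}i(q,e)\log z(q).
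$$
The shapes giving a possibly incomplete hyperbolic cone-manifold structure on $P\setminus V$ with cone angles $\kappa\in\R^E$ are the points of $G^{-1}(i\kappa)$.

\section{Statements and proofs of the main results}

\subsection{Boundary map}

An oriented closed normal curve $\alpha$ on $S$ is made up of segments, each of which cuts one corner off a triangle. Let $\eta(q,\alpha)$ count the segments cutting off a corner labelled $q$, with sign $+1$ if the corner is on the left and $-1$ if it is on the right. The \emph{log holonomy} of $\alpha$ is
$$
\h_\alpha(z)=\sum_{q\in\Box}\eta(q,\alpha)\log z(q).
$$
The opposite sign convention replaces $\h_\alpha$ by $-\h_\alpha$, which affects none of our results.

Let $\LL=\{\lambda_1,\dots,\lambda_g\}$ be any set of oriented closed normal curves whose classes extend to a symplectic basis $\lambda_1,\dots,\lambda_g,\mu_1,\dots,\mu_g$ of $H_1(S;\R)$. The sets of longitudes in \cite{CLT} are of this kind, whichever normal representatives are chosen. The \emph{boundary map} is
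$$
H_\LL\colon Z\to\C^\LL,\qquad H_\LL(z)(\lambda)=\h_\lambda(z).
$$

\subsection{Signed areas}

Suppose that $S$ is decomposed into polygonal cells, with monogons and bigons allowed, and that $\omega$ is a complex cellular 1--cocycle. The values $a_1,\dots,a_n$ of $\omega$ on the sides of a 2--cell $D$, traversed anticlockwise, have sum zero. Put $A(D)=A(a_1,\dots,a_n)$. The following is Riemann's bilinear relation in cellular form.

\begin{lem}\label{lem:riemann}
$\displaystyle\sum_D A(D)=\sum_{j=1}^g\im\big(\overline{\omega(\lambda_j)}\,\omega(\mu_j)\big)$.
\end{lem}

\begin{proof}
Cone each 2--cell $D$ from an interior point $c$. Let $x_0,x_1,\dots,x_n=x_0$ be the corners of $D$, so that $a_k=\omega[x_{k-1},x_k]$, and give the new edge $[c,x_k]$ the value $p_k=a_1+\dots+a_k$. As $p_0=p_n=0$, this extends $\omega$ to a cocycle on the subdivision.

Orienting the old edges arbitrarily and putting $c$ first in each triangle makes the subdivision a $\Delta$--complex. The $k$--th triangle of $D$ enters the fundamental cycle as $[c,x_{k-1},x_k]$ or as $-[c,x_k,x_{k-1}]$. Accordingly, it contributes $\overline{p_{k-1}}\,a_k$ or $\overline{p_k}\,a_k$ to $(\overline\omega\smile\omega)[S]$. Both numbers have imaginary part $\sum_{j<k}\im(\overline{a_j}\,a_k)$. Hence $\im\,(\overline\omega\smile\omega)[S]=2\sum_D A(D)$, and (\ref{eq:cup}) gives the result.
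\end{proof}

\begin{lem}\label{lem:area}
Suppose $w\in\C^\Box$ satisfies
\begin{equation}\label{eq:linear}
w(q)+w(q')+w(q'')=0\quad\text{for all } q\in\Box,
\qquad
\sum_{q\in\Box}i(q,e)\,w(q)=0\quad\text{for all } e\in E.
\end{equation}
Then there is a class $\omega\in H^1(S;\C)$ with $\omega(\alpha)=\sum_q\eta(q,\alpha)\,w(q)$ for every oriented closed normal curve $\alpha$, and
\begin{equation}\label{eq:area}
2\sum_{\sigma\in T}\im\big(\overline{w(q_\sigma)}\,w(q_\sigma')\big)
=\sum_{j=1}^g\im\big(\overline{\omega(\lambda_j)}\,\omega(\mu_j)\big).
\end{equation}
\end{lem}

\begin{proof}
In each triangle of $S$, join the midpoints of the sides by three arcs. These arcs are the edges of a cell decomposition of $S$, whose 2--cells are a central triangle in each triangle and a polygon around each vertex. Orient each arc so that the corner it cuts off is on its left, and give it the value $w(q)$, where $q$ is the label of that corner. Call this cochain $\omega$.

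By (a) and (b), the values of $\omega$ read anticlockwise around the 2--cells are
\begin{align*}
&-w(q_\sigma),\ -w(q_\sigma'),\ -w(q_\sigma'') &&\text{for each of the four central triangles from }\sigma,\\
&w(q_1),\dots,w(q_n) &&\text{for the polygon at one end of } e,\\
&w(q_n),\dots,w(q_1) &&\text{for the polygon at the other end of } e.
\end{align*}
Each list sums to zero by (\ref{eq:linear}), so $\omega$ is a cocycle. Sliding the endpoints of the segments of $\alpha$ to the midpoints of their sides homotopes $\alpha$ to a path of arcs, on which $\omega$ has the stated value.

Now apply Lemma~\ref{lem:riemann}. By (\ref{eq:polygon}), the areas of the two polygons at the ends of each edge cancel, and each of the four central triangles from $\sigma$ has area $\frac12\im\big(\overline{w(q_\sigma)}\,w(q_\sigma')\big)$.
\end{proof}

\subsection{Injectivity of the derivative}

\begin{thm}[Casella--Luo--Tillmann]\label{thm:main}
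At every $z\in Z$, the linear map $\diff(G,H_\LL)\colon T_zZ\to\C^E\times\C^\LL$ is injective.
\end{thm}

\begin{proof}
Let $\dot z$ be in the kernel, and put $w(q)=\dot z(q)/z(q)$. The derivative of (\ref{eq:sum}) and the equation $\diff G(\dot z)=0$ are the conditions (\ref{eq:linear}). The equation $\diff H_\LL(\dot z)=0$ says that $\omega(\lambda_j)=0$ for all $j$, so the right-hand side of (\ref{eq:area}) vanishes. The logarithmic derivative of $z(q')=1/(1-z(q))$ is
$$
w(q')=\frac{\dot z(q)}{1-z(q)}=\big(z(q')-1\big)\,w(q).
$$
Hence (\ref{eq:area}) becomes
$$
\sum_{\sigma\in T}|w(q_\sigma)|^2\,\im z(q_\sigma')=0.
$$
Every $\im z(q'_\sigma)$ is positive, so every $w(q_\sigma)$ is zero, and $\dot z=0$.
\end{proof}

\subsection{Rank of the log-curvature map}

The other main results of \cite{CLT} (Theorem~2 and Corollaries~3 and~10) now follow by counting equations. The rank formula is due to Neumann~\cite{ne}, and the independence argument in its proof is taken from \cite[Lemma~3.3]{FuGu}.

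\begin{cor}\label{cor:rank}
The rank of $\diff G$ is $|T|-g$ at every point of $Z$. Each non-empty level set $G^{-1}(u)$ is a complex manifold of dimension $g$, and $H_\LL\colon G^{-1}(u)\to\C^\LL$ is a local biholomorphism.
\end{cor}

\begin{proof}
Let $n(v,e)$ be the number of ends of $e$ at $v$, and $t_v$ the number of triangles in $\Lk(v)$. Summing (\ref{eq:sum}) over these triangles shows that $G$ takes values in the affine space
$$
W=\Big\{u\in\C^E \;\Big|\; \sum_{e\in E}n(v,e)\,u(e)=\pi i\,t_v\ \text{ for all } v\in V\Big\}.
$$
The $|V|$ linear forms defining $W$ are independent. Indeed, the coefficients of a relation between them satisfy $c_v+c_{v'}=0$ whenever $v$ and $v'$ are the ends of an edge. Applied to the three sides of a face, this forces the coefficients at its vertices to vanish.

The surface $S$ has $2|E|$ vertices, $6|T|$ edges and $4|T|$ triangles, so $2|V|-2g=2|E|-2|T|$. Hence $\dim W=|E|-|V|=|T|-g$, and
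$$
(G,H_\LL)\colon Z\to W\times\C^\LL
$$
is a holomorphic map between manifolds of the same dimension. By Theorem~\ref{thm:main} and the inverse function theorem, it is a local biholomorphism. All three assertions follow.
\end{proof}

\subsection{A global parametrisation of $G^{-1}(u)$}

Lemma~\ref{lem:area} applies to differences as well as to derivatives, and this strengthens the local statement in \cite{CLT}. Uniqueness results of this kind are usually derived from the strict concavity of volume, following Casson and Rivin (see \cite{FuGu}). We integrate along a segment instead, as in the Noshiro--Warschawski criterion for univalence.

\begin{thm}\label{thm:global}
The map $(G,H_\LL)$ is injective on $Z$. In particular, $H_\LL$ maps each level set $G^{-1}(u)$ biholomorphically onto an open subset of $\C^\LL$.
\end{thm}

\begin{proof}
Suppose $z_0,z_1\in Z$ have the same image, and put $w(q)=\log z_1(q)-\log z_0(q)$. As before, $w$ satisfies (\ref{eq:linear}) and $\omega(\lambda_j)=0$ for all $j$. Fix $\sigma\in T$. The path $\zeta(t)=z_0(q_\sigma)\,e^{t\,w(q_\sigma)}$, $0\le t\le1$, runs from $z_0(q_\sigma)$ to $z_1(q_\sigma)$, and it stays in $\HH$ because its argument varies linearly. Integrating the derivative of $\log\frac1{1-\zeta(t)}$ gives
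$$
w(q'_\sigma)=\tau_\sigma\,w(q_\sigma),\qquad\text{where}\quad
\tau_\sigma=\int_0^1\frac{\zeta(t)}{1-\zeta(t)}\,\diff t.
$$
The integrand lies in $\HH$, hence so does $\tau_\sigma$. Now (\ref{eq:area}) gives $\sum_\sigma|w(q_\sigma)|^2\im\tau_\sigma=0$, so $z_0=z_1$. The second assertion follows from Corollary~\ref{cor:rank}.
\end{proof}

\section{A flat tetrahedron}

Thurston's triangulation of the figure-eight knot complement \cite[Chapter~4]{Th} has two tetrahedra, with shapes $x$ and $y$. Both gluing equations reduce to $x(1-x)\,y(1-y)=1$. The meridian $m$ and the longitude $l$ of the knot have holonomies $y(1-x)$ and $x^2(1-x)^2$. For a tangent vector $(\dot x,\dot y)$, put
$$
a=\frac{\dot x}{x},\qquad a'=\frac{\dot x}{1-x},\qquad b=\frac{\dot y}{y},\qquad b'=\frac{\dot y}{1-y}.
$$
The vector is in the kernel of $\diff G$ exactly when $a-a'=b'-b$. Calling this common value $s$, we have $\diff\h_m=b-a'$ and $\diff\h_l=2s$. Then
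$$
2\im(\overline a\,a')+2\im(\overline b\,b')
=2\im(\overline s\,a')+2\im(\overline b\,s)
=\im\big(\overline{(b-a')}\cdot 2s\big),
$$
which is (\ref{eq:area}) for the basis $(m,l)$.

Now consider the solution $x=\frac12$, $y=\frac12(1+i\sqrt{15})$, at which one tetrahedron is flat and the other is positively oriented. The vector $(\dot x,\dot y)=(1,0)$ has $a=a'$ and $b=b'=0$, so both $\diff G$ and $\diff\h_l$ vanish on it. Thus Theorem~\ref{thm:main}, with $\LL=\{l\}$, does not extend to this boundary point of $Z$.

\end{document}
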